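# Entropy decay in the thermostated Kac model from one pointwise inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetto, Loss and Vaidyanathan proved that the relative entropy of a Kac system coupled to a thermostat of strength $\mu$ decays at rate $\mu/2$, uniformly in the number of particles. We derive their theorem, for all initial densities and with the sharp rate, by integrating a single instance of $\log(xy)\le x+y-2$. The proof uses no Ornstein–Uhlenbeck semigroup, hypercontractivity or Fisher information, and it quotes no entropy inequality. The same argument bounds the entropy of a system coupled to a finite reservoir, for arbitrary correlated initial states.

## 1. Introduction

### The theorem

Fix $N\ge1$, $\lambda\ge 0$ and $\mu,\beta>0$. Let $g(w)=\sqrt{\beta/2\pi}\,e^{-\beta w^2/2}$, and let $\gamma(v)=g(v_1)\cdots g(v_N)$ for $v\in\mathbb R^N$. A collision with angle $\theta$ sends two velocities $(v_j,w)$ to

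$$
v_j^*=v_j\cos\theta+w\sin\theta,\qquad w^*=-v_j\sin\theta+w\cos\theta .
$$

The thermostated Kac equation is

$$
\partial_t f=\lambda N(Q-I)f+\mu\sum_{j=1}^N(R_j-I)f. \tag{1}
$$

Here $Q$ is Kac's operator [8]. It averages a function over all rotations of a pair of coordinates and over all $\binom N2$ pairs, with $Q=I$ if $N=1$. The thermostat acts by

$$
R_jf(v)=\int_0^{2\pi}\frac{d\theta}{2\pi}\int_{\mathbb R}dw\; g(w^*)\,f(v_1,\dots,v_j^*,\dots,v_N).
$$

These operators are bounded on $L^1$, so each initial density $f_0$ gives a unique solution $f_t$. The relative entropy is $S(f)=\int f\log(f/\gamma)\in[0,\infty]$.

**Theorem 1** (Bonetto, Loss and Vaidyanathan [1, Theorem 1.3]). *For every probability density $f_0$ on $\mathbb R^N$ and every $t\ge0$,*

$$
S(f_t)\le e^{-\mu t/2}\,S(f_0).
$$

No smoothness, positivity or permutation symmetry of $f_0$ is assumed. The results of [1] on spectral gaps and propagation of chaos are independent of this theorem and are not treated here.

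### Previous proofs

The proof in [1, §2.2] first treats one particle. It writes the thermostat, acting on even functions, as a mixture of Ornstein–Uhlenbeck operators. It then invokes their sharp entropy contraction, which is equivalent to the Gaussian logarithmic Sobolev inequality. A parity argument and a semigroup expansion turn this into an entropy production bound. The passage to $N$ particles uses conditioning and Han's inequality [7], derived there from the Loomis–Whitney inequality.

Bonetto, Geisinger, Loss and Ried [2] treated a finite reservoir and more general laws of the angle. The bound of Theorem 1 is the infinite-reservoir limit of theirs. They use Nelson's hypercontractive estimate and the geometric Brascamp–Lieb inequality.

Bonetto, Han and Loss [3] greatly simplified that proof. They bound the Fisher information along each collision history, apply a sum rule for the resulting random matrices, and recover the entropy by integrating along the Ornstein–Uhlenbeck flow. See [5] for a survey.

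The closest precedent for our argument is due to Tossounian and Vaidyanathan [4, Lemma 4.2]. Studying a different thermostat, they bound the entropy that remains after a Kac collision followed by the resampling of one particle. Their proof uses the symmetry between the two outgoing velocities, and so does ours. They quote the decay rate for (1) from [1]. However, their lemma, applied with one extra equilibrium particle, gives $\sum_jS(R_jf)\le(N-\frac12)S(f)$, from which Theorem 1 follows by convexity. I have not seen this consequence recorded. That route splits the post-collision entropy into marginal and conditional parts and takes Han's inequality as an input.

### What is new

1. **The proof of Theorem 1.** We reduce the theorem to the pointwise inequality (4) below, whose right side has mean zero. It treats all $N$ at once. There is no auxiliary flow or functional, no separate one-particle theorem, and no estimate of the entropy of a post-collision state. Apart from standard measure theory, the only inputs are $\log x\le x-1$ and the rotation invariance of the Gaussian. Section 2 contains the whole proof.

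2. **An extension.** For uniform angles, the same inequality gives the finite-reservoir bound of [2, 3]. It also removes their assumption that the reservoir starts in equilibrium and independent of the system. This is Theorem 2 in Section 4.

## 2. Proof of Theorem 1

Let $\mathbb E$ denote expectation over independent variables $v_1,\dots,v_N,w$ with density $g$ and an independent uniform angle $\theta$. Put $h=f/\gamma$, so that $\mathbb E h=1$ and $S(f)=\mathbb E[h\log h]$. Since $g(v_j^*)g(w^*)=g(v_j)g(w)$, equation (1) becomes

$$
\partial_th=Lh,\qquad L=\lambda N(Q-I)+\mu\sum_{j=1}^N(T_j-I), \tag{2}
$$

where $T_jh(v)$ is the average of $h(v_1,\dots,v_j^*,\dots,v_N)$ over $w$ and $\theta$.

The operators $Q$ and $T_j$ preserve positivity and fix constants. They are also symmetric with respect to $\mathbb E$, as one sees by undoing the rotation and replacing $\theta$ by $-\theta$. Call $h$ *regular* if $\mathbb Eh=1$ and $h$ lies between two positive constants.

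**Lemma.** *If $h$ is regular, then*

$$
\sum_{j=1}^N\mathbb E\big[h\,(T_j-I)\log h\big]\le-\tfrac12\,\mathbb E[h\log h]. \tag{3}
$$

*Proof.* Let $m_j$ be the average of $h$ over $v_{j+1},\dots,v_N$, so that $m_0=1$ and $m_N=h$. Put $p_j=m_j/m_{j-1}$. Then $h=p_1\cdots p_N$, and $p_j$ averages to $1$ over $v_j$.

Fix $j$. Let $\bar h$ be the average of $h$ over $v_j$. Let $h'$ and $h''$ denote $h$ with $v_j$ replaced by $v_j^*$ and by $w^*$, respectively. Apply $\log(xy)\le x+y-2$ with

$$
x=\frac{h'h''}{h\,\bar h},\qquad y=\frac{\bar h\,p_j}{h},
$$

and multiply by $h$:

$$
\boxed{\;h\log\frac{h'}{h}+h\log\frac{h''}{h}+h\log p_j\;\le\;\frac{h'h''}{\bar h}+\bar h\,p_j-2h.\;} \tag{4}
$$

The right side has mean zero. To see this, average over $(v_j,w)$ with all other variables fixed. By rotation invariance, $v_j^*$ and $w^*$ are independent with density $g$, so $h'h''$ averages to $\bar h^2$. The right side therefore averages to $\bar h+\bar h-2\bar h=0$.

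On the left, the shift $\theta\mapsto\theta+\pi/2$ turns $v_j^*$ into $w^*$. So the first two terms have the same mean, namely $\mathbb E[h(T_j-I)\log h]$. Hence

$$
2\,\mathbb E\big[h\,(T_j-I)\log h\big]+\mathbb E[h\log p_j]\le0 .
$$

Sum over $j$ and use $\sum_j\log p_j=\log h$. ∎

*Proof of Theorem 1.* Write $L=\Lambda(P-I)$, where $\Lambda=N(\lambda+\mu)$ and $P$ is a convex combination of $Q,T_1,\dots,T_N$. Then

$$
e^{tL}=e^{-\Lambda t}\sum_{n\ge0}\frac{(\Lambda t)^n}{n!}P^n
$$

preserves positivity, constants and means. In particular, it is a contraction on $L^1(\gamma)$.

Suppose first that $h_0=f_0/\gamma$ is regular. Then $h_t=e^{tL}h_0$ is regular with the same bounds, and it is continuously differentiable in $t$ in the supremum norm. The inequality $\log x\le x-1$ gives $h\,(Q-I)\log h\le (Q-I)h$ pointwise, so

$$
\mathbb E\big[h\,(Q-I)\log h\big]\le0. \tag{5}
$$

By the symmetry of $L$, the identity $L1=0$, and (3) and (5),

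$$
\frac{d}{dt}S(f_t)=\mathbb E\big[(1+\log h_t)\,Lh_t\big]=\mathbb E\big[h_t\,L\log h_t\big]\le-\frac\mu2\,S(f_t).
$$

This proves the theorem for regular data.

For general data we may assume $S(f_0)<\infty$. Put $u_n=\min\{n,\max\{h_0,1/n\}\}$. Then $u_n\to h_0$ pointwise, and we have the integrable bounds

$$
0<u_n\le h_0+1,\qquad |u_n\log u_n|\le1+(h_0+1)\log(h_0+1). \tag{6}
$$

By dominated convergence, the regular functions $u_n/\mathbb Eu_n$ tend to $h_0$ in $L^1(\gamma)$, and their entropies tend to $S(f_0)$. At time $t$, the corresponding solutions tend to $h_t$ in $L^1(\gamma)$, hence almost everywhere along a subsequence. Since $x\log x\ge-1$, Fatou's lemma gives $S(f_t)\le e^{-\mu t/2}S(f_0)$. ∎

## 3. Remarks

**The differential form.** Applying Theorem 1 from each starting time shows that $e^{\mu t/2}S(f_t)$ is nonincreasing. For all data of finite entropy, the upper right derivative of $S(f_t)$ is therefore at most $-\frac\mu2S(f_t)$. This is the entropy production bound of [1, §2.2].

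**Where (4) comes from.** The functions $a_j=h'h''/\bar h$ and $b_j=\bar h\,p_j$ are positive and have mean one. Taking logarithms in $h'h''p_j=a_jb_j$ gives, for regular $h$, the exact identity

$$
-\sum_j\mathbb E\big[h(T_j-I)\log h\big]=\frac12\,\mathbb E[h\log h]+\frac12\sum_j\Big(\mathbb E\Big[h\log\frac h{a_j}\Big]+\mathbb E\Big[h\log\frac h{b_j}\Big]\Big).
$$

Thus the slack in (3) is a sum of relative entropies. The terms with $a_j$ replace the entire Ornstein–Uhlenbeck argument of [1]. The nonnegativity of the sum of the terms with $b_j$ is Han's inequality, which is thereby proved along the way. The factorization $h=p_1\cdots p_N$ is the usual chain-rule device for that inequality [6].

**Sharpness.** Optimality of the rate for one particle was shown in [4]. In fact, the factor $e^{-\mu t/2}$ is optimal for each $N$, $\lambda$ and $t$.

Take $\beta=1$, and let $f_0$ be the centered Gaussian with covariance $\tau_0I$. Since $L|v|^2=-\frac\mu2(|v|^2-N)$, we have the cooling law of [1]:

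$$
\tau_t:=\frac1N\int|v|^2f_t=1+(\tau_0-1)e^{-\mu t/2}.
$$

The entropy of $f_t$ relative to the centered Gaussian with covariance $\tau_tI$ is nonnegative. This gives $S(f_t)\ge\frac N2(\tau_t-1-\log\tau_t)$, with equality at $t=0$. Together with Theorem 1, it shows that $S(f_t)/S(f_0)\to e^{-\mu t/2}$ as $\tau_0\to\infty$.

## 4. A finite reservoir

Replace the thermostat by $M\ge1$ particles with velocities $w_1,\dots,w_M$. For a pair $\alpha$ of the $N+M$ coordinates, let $Q_\alpha$ average over all rotations of that pair. Consider the equation

$$
\partial_tF=\mathcal LF,\qquad \mathcal L=\sum_\alpha c_\alpha(Q_\alpha-I),
$$

where $c_\alpha=\mu/M$ for each mixed pair $(v_j,w_k)$ and all other rates $c_\alpha\ge0$ are arbitrary. Let $f_t$ be the $v$-marginal of $F_t$. Let $\Gamma$ be the product of $N+M$ copies of $g$, and write $S(F)=\int F\log(F/\Gamma)$.

**Theorem 2.** *Let $\kappa=\mu(N+M)/(2M)$. For every probability density $F_0$ on $\mathbb R^{N+M}$ with $S(F_0)<\infty$ and every $t\ge0$,*

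$$
S(f_t)\le e^{-\kappa t}\,S(f_0)+\big(1-e^{-\kappa t}\big)\frac{N}{N+M}\,S(F_0).
$$

If $F_0(v,w)=f_0(v)\prod_kg(w_k)$, then $S(F_0)=S(f_0)$, and the bound becomes

$$
S(f_t)\le\Big(\frac N{N+M}+\frac M{N+M}\,e^{-\kappa t}\Big)S(f_0).
$$

This is the main theorem of [2] for uniform angles, with the letters $M$ and $N$ interchanged. Our argument relies on invariance under $\theta\mapsto\theta+\pi/2$, so it does not recover the general angular laws allowed in [2, 3].

*Proof.* Let $\mathbb E$ now also average over independent $w_1,\dots,w_M$ with density $g$. Put $H=F_t/\Gamma$ and $h=f_t/\gamma$. Then $\partial_tH=\mathcal LH$, and $h$ is the average of $H$ over the reservoir.

Suppose first that $H_0=F_0/\Gamma$ is regular. Inequality (5) holds for each $Q_\alpha$ by the same proof, so $S(F_t)\le S(F_0)$. By the symmetry of $\mathcal L$,

$$
\frac d{dt}S(f_t)=\mathbb E\big[(1+\log h)\,\mathcal LH\big]=\sum_\alpha c_\alpha\,\mathbb E\big[H\,(Q_\alpha-I)\log h\big].
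$$

Pairs inside the reservoir contribute zero. A pair inside the system contributes $c_\alpha\mathbb E[h(Q_\alpha-I)\log h]\le0$.

For the mixed pairs, continue the factorization of the Lemma through the reservoir variables:

$$
H=h\,r_1\cdots r_M .
$$

Here $r_l$ depends only on $v,w_1,\dots,w_l$ and averages to $1$ over $w_l$. For $\alpha=(v_j,w_k)$, define $h',h'',\bar h,p_j,x,y$ as in the Lemma, with $w=w_k$. Replace $x$ by $x/r_k$ and multiply by $H$ instead of $h$. This gives

$$
H\log\frac{h'h''\,p_j}{h^2\,r_k}\;\le\;\frac{h'h''}{\bar h}\prod_{l\ne k}r_l+\bar h\,p_j\prod_{l}r_l-2H .
$$

Each product on the right disappears when we average over the corresponding variables $w_l$ in decreasing order of $l$. So the right side has mean zero, as in the Lemma. The shift $\theta\mapsto\theta+\pi/2$ then gives

$$
2\,\mathbb E\big[H\,(Q_\alpha-I)\log h\big]\le\mathbb E[H\log r_k]-\mathbb E[h\log p_j].
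$$

Sum over $j$ and $k$, using $\sum_k\mathbb E[H\log r_k]=S(F_t)-S(f_t)$. We obtain

$$
\frac d{dt}S(f_t)\le\frac{\mu}{2M}\Big(N\big(S(F_t)-S(f_t)\big)-M\,S(f_t)\Big)\le-\kappa\Big(S(f_t)-\frac N{N+M}S(F_0)\Big).
$$

Integrating proves the theorem for regular data.

In general, truncate $H_0$ as in Section 2. By dominated convergence, the reservoir averages $u_n$ of the truncations tend to $h_0=f_0/\gamma$ almost everywhere. They satisfy (6), and those bounds are integrable because $S(f_0)\le S(F_0)$ by Jensen's inequality. Hence both initial entropies converge, and Fatou's lemma at time $t$ completes the proof as before. ∎

## References

Statement and section numbers refer to the arXiv versions.

[1] F. Bonetto, M. Loss and R. Vaidyanathan, *The Kac model coupled to a thermostat*, J. Stat. Phys. 156 (2014), 647–667. arXiv:1309.2715.

[2] F. Bonetto, A. Geisinger, M. Loss and T. Ried, *Entropy decay for the Kac evolution*, Comm. Math. Phys. 363 (2018), 847–875. arXiv:1707.09584.

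[3] F. Bonetto, R. Han and M. Loss, *Decay of information for the Kac evolution*, Ann. Henri Poincaré 22 (2021). arXiv:2011.01804.

[4] H. Tossounian and R. Vaidyanathan, *Partially thermostated Kac model*, J. Math. Phys. 56 (2015). arXiv:1501.06104.

[5] F. Bonetto, E. Carlen and M. Loss, *The Kac model: variations on a theme*, Proc. Int. Cong. Math. 2022, Vol. 5, EMS Press.

[6] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006, Chapter 17.

[7] T. S. Han, *Nonnegative entropy measures of multivariate symmetric correlations*, Information and Control 36 (1978), 133–156.

[8] M. Kac, *Foundations of kinetic theory*, Proc. Third Berkeley Symposium on Mathematical Statistics and Probability, Vol. III, University of California Press, 1956, 171–197.
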